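\documentclass[11pt, reqno]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathptmx, geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Coupling}{Coupling}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\calx}{\mathcal X}
\newcommand{\tmix}{t_{\mathrm{mix}}^{(n)}}
\newcommand{\TV}[1]{\|#1\|_{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of cutoff in the Bernoulli-Laplace model with $O(n)$ swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Alameda, Bang, Brennan, Herzog, Kritschgau and Sprangel proved that the two-urn Bernoulli-Laplace chain exhibits cutoff in total variation when a positive fraction of the balls is swapped at each step. We give a short, self-contained proof of their theorem. The only facts it needs about the hypergeometric distribution are its mean and variance. In particular, it uses no local limit theorem and no stopping times. The argument gives explicit bounds for every $n$, and a cutoff window of constant size.
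\end{abstract}

\section{Introduction}

In the \emph{$(n,k)$-Bernoulli-Laplace model}, $n$ red and $n$ white balls are divided evenly between a \emph{left} urn and a \emph{right} urn. A step consists of drawing a uniformly random set of $k$ balls from each urn, independently, and exchanging the two sets. The number $X_t$ of red balls in the left urn after $t$ steps is a Markov chain. When $k$ is proportional to $n$, Alameda et al.~\cite{ABBHKS} showed that this chain passes abruptly from unmixed to mixed, at a time conjectured by Eskenazis and Nestoridi~\cite{EN}. The purpose of this paper is to give an elementary proof of that theorem.

The model describes a way of shuffling a deck too large to handle at once: one shuffles the two halves separately, stacks them, cuts $k$ cards from the top to the bottom, and starts again. The correspondence is explained in~\cite{NW}.

\subsection{Preliminaries}

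Write $[m]=\{1,\dots,m\}$, with $[0]=\emptyset$, and let $\mu_Z$ be the law of a random variable $Z$. The chain takes values in $\calx=\{0,1,\dots,n\}$, and $P_t(x,\cdot)$ is the law of $X_t$ when $X_0=x$. If the contents of the left urn are a uniformly random $n$-subset of the $2n$ balls, the same is true one step later. Hence the hypergeometric distribution
\[
\pi(\{x\})=\binom{n}{x}\binom{n}{n-x}\Big/\binom{2n}{n},\qquad x\in\calx,
\]
is stationary. With $\TV{\mu-\nu}=\max_S|\mu(S)-\nu(S)|$, put
\[
d^{(n)}(t)=\max_{x\in\calx}\TV{P_t(x,\cdot)-\pi},\qquad
\tmix(\epsilon)=\min\{t: d^{(n)}(t)\le\epsilon\}.
\]
\emph{Cutoff} means that $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for each $\epsilon\in(0,1)$. A sequence $w_n=o(\tmix(1/2))$ is a \emph{cutoff window} if $\tmix(\epsilon)-\tmix(1-\epsilon)=O(w_n)$ for each such $\epsilon$. General background can be found in~\cite{LP}.

We take $1\le k<n/2$ and abbreviate
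\begin{equation}\label{eqn:par}
p=\frac kn,\qquad \theta=1-2p\in(0,1),\qquad v=p(1-p)=\frac{1-\theta^2}{4}.
\end{equation}

\subsection{Previous results and statement of the main result}

Cutoff for $k=1$ is due to Diaconis and Shahshahani~\cite{DS}. For general $k$, Nestoridi and White~\cite{NW} gave a lower bound by the second moment method and an upper bound by path coupling, but the two did not match. Eskenazis and Nestoridi~\cite{EN} proved cutoff for $k=o(n)$. The case $k/n\to\lambda\in(0,1/2)$ was treated in~\cite{ABBHKS}, under Assumption~\ref{assump:1} below and with a window of order $\log\log n$. Griffin et al.~\cite{GHHHSWW} allowed unequal urns and unequal color classes and obtained a constant window; in~\cite{GHS}, a constant window for the present model is also credited to Alameda et al. The recent multi-urn results of~\cite{GHS,GP} concern chains that draw one ball from each urn per step.

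The closest arguments to ours are those of~\cite{ABBHKS} and~\cite{GHHHSWW}. Both use the first two eigenfunctions to bring two copies of the chain near $n/2$, and then path coupling to bring them nearer to each other. Both finish by comparing hypergeometric with discrete normal distributions, using the local limit estimates of~\cite{LCM}. We replace the first two stages by a single recursion, and the last by a covariance identity.

The hypothesis of~\cite{ABBHKS} is as follows.

\begin{Assumption}\label{assump:1}
The sequence $k=k(n)$ is such that
\begin{itemize}
\item[\textbf{(c0)}] $k/n$ converges to some $\lambda\in(0,1/2)$;
\item[\textbf{(c1)}] $0<k/n<\delta$ for all $n$, where $\delta<1/2$ is fixed;
\item[\textbf{(c2)}] $\Delta_n:=k/n-\lambda=o(1/\log n)$.
\end{itemize}
\end{Assumption}

Set
\[
s_n=\lambda^{-1}\log\log n\qquad\text{and}\qquad t_n=\frac{\log n}{2|\log(1-2\lambda)|}.
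\]
The next statement contains the main theorem of~\cite{ABBHKS}. As there, the sequence $k(n)$ is regarded as fixed, and constants may depend on it.

\begin{Theorem}\label{thm:main}
Under Assumption~\ref{assump:1}, for each $\epsilon\in(0,1)$ there are $c(\epsilon),N(\epsilon)>0$ such that
\begin{equation}\label{eqn:main}
t_n-c(\epsilon)\le\tmix(\epsilon)\le t_n+c(\epsilon)\le t_n+3s_n+1\qquad\text{whenever } n\ge N(\epsilon).
\end{equation}
Consequently, the chain has cutoff at $t_n$ with window $1$, and hence also with window $s_n$.
\end{Theorem}

It will follow from a pair of explicit bounds.

\begin{Theorem}\label{thm:bounds}
For all $1\le k<n/2$ and all integers $t\ge0$,
\begin{equation}\label{eqn:bounds}
1-\frac{8}{n\theta^{2t}}\;\le\; d^{(n)}(t)\;\le\;\frac{4}{\theta\sqrt v}\Big(\sqrt n\,\theta^t+\frac1{\sqrt n}\Big).
\end{equation}
\end{Theorem}

\section{Proof outline}

\subsection{The lower bound}

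Started from $0$, the chain has mean $n/2-n\theta^t/2$ and variance at most $n/4$. Chebyshev's inequality therefore tells it apart from $\pi$ as long as $n\theta^t\gg\sqrt n$. This is the argument of~\cite{NW}, except that we bound the variance by a one-step recursion, as in Wilson's method~\cite{W}.

\subsection{The upper bound}

\subsubsection{The coupling}

We use the coupling of~\cite{NW}, written as a random map. Number the balls of each urn from $1$ to $n$, red balls first. Let $A\subset[n]$ list the balls that \emph{stay} in the left urn, and let $B\subset[n]$ list the balls that \emph{arrive} from the right urn. Thus $A$ and $B$ are independent and uniform, with $|A|=n-k$ and $|B|=k$. One step takes the state $x$ to
\begin{equation}\label{eqn:phi}
\Phi(x)=|A\cap[x]|+|B\cap[n-x]|.
\end{equation}

\begin{Coupling}\label{coupling}
Let $\Phi_1,\Phi_2,\dots$ be independent copies of $\Phi$, independent of $(X_0,Y_0)$. Set $X_t=\Phi_t(X_{t-1})$ and $Y_t=\Phi_t(Y_{t-1})$.
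\end{Coupling}

\subsubsection{The steps in the argument}

\textbf{Step 1} (Section~\ref{sec:distance}). We show that $\E|X_t-Y_t|\le n\theta^t+1/(2\theta)$. Path coupling gives only the contraction rate $1-2v>\theta$, because it discards cancellations between the two urns. A second moment keeps them.

\textbf{Step 2} (Section~\ref{sec:upper}). We show that $\TV{P_1(x,\cdot)-P_1(y,\cdot)}\le4|x-y|/\sqrt{vn}$ when $y$ is away from the ends of $\calx$. The idea is that recoloring one ball has no effect on a sample that misses this ball, while the event of missing it is nearly independent of the number of red balls sampled.

Bringing two copies close and then merging them in one step is the strategy of~\cite{EN,ABBHKS,GHHHSWW}, and is known in general as one-shot coupling~\cite{RR02,MS}. Step~2 is similar in spirit to the method of R\"ollin and Ross~\cite{RR15}, who bound the distance between an integer random variable and its translate through variances of conditional probabilities. No result from these papers is used below.

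\section{Lower bound}

\subsection{Auxiliary lemmata}

Two routine moment computations are needed. They are carried out in Section~\ref{sec:aux}.

\begin{Lemma}\label{lem:hyp}
Let $C$ be a uniformly random $m$-subset of $[N]$, where $N\ge2$, and put $q=m/N$. If $S\subset[N]$ has $s$ elements, then
\[
\E|C\cap S|=qs\qquad\text{and}\qquad\Var|C\cap S|\le q(1-q)\min(s,N-s).
\]
\end{Lemma}

For both $A$ and $B$ we have $q(1-q)=v$. Taking $N=2n$ and $m=s=n$ shows that $\pi$ has mean $n/2$ and variance at most $n/4$.

\begin{Lemma}\label{lem:mom}
If $X_0=0$, then $\E X_t=\frac n2(1-\theta^t)$ and $\Var X_t\le\frac n4$ for all $t\ge0$.
\end{Lemma}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of the lower bound in \eqref{eqn:bounds}]
Let $a=n\theta^t/4$ and $S=\{x\in\calx: x\le n/2-a\}$. The means of $P_t(0,\cdot)$ and $\pi$ are $n/2-2a$ and $n/2$, and both variances are at most $n/4$. By Chebyshev's inequality, each of $P_t(0,S^c)$ and $\pi(S)$ is at most $n/(4a^2)=4/(n\theta^{2t})$. Hence
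\[
d^{(n)}(t)\ge P_t(0,S)-\pi(S)\ge1-\frac{8}{n\theta^{2t}}.\qedhere
\]
\end{proof}

\section{Getting at distance $O(n\theta^t+1)$}\label{sec:distance}

\begin{Proposition}\label{prop:contract}
Under Coupling~\ref{coupling}, for any initial pair $(X_0,Y_0)$ and all $t\ge0$,
\[
\E|X_t-Y_t|\le n\theta^t+\frac1{2\theta}.
\]
\end{Proposition}

\begin{proof}
For $x\ge y$, formula~\eqref{eqn:phi} gives
\[
\Phi(x)-\Phi(y)=\big|A\cap([x]\setminus[y])\big|-\big|B\cap([n-y]\setminus[n-x])\big|.
\]
The two terms are independent, and each counts points in a set of size $x-y$. By Lemma~\ref{lem:hyp}, their difference has mean $(1-p)(x-y)-p(x-y)=\theta(x-y)$ and variance at most $2v(x-y)$. Thus, for all $x,y\in\calx$,
\[
\E\big[(\Phi(x)-\Phi(y))^2\big]\le\theta^2(x-y)^2+2v|x-y|.
\]
Put $u_t=(\E[(X_t-Y_t)^2])^{1/2}$, so that $\E|X_t-Y_t|\le u_t$. Conditioning on $(X_t,Y_t)$, we get
\[
u_{t+1}^2\le\theta^2u_t^2+2vu_t\le\Big(\theta u_t+\frac v\theta\Big)^2.
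\]
So $u_{t+1}\le\theta u_t+v/\theta$. Since $u_0\le n$, iteration yields
\[
u_t\le n\theta^t+\frac{v}{\theta(1-\theta)}=n\theta^t+\frac{1+\theta}{4\theta}\le n\theta^t+\frac1{2\theta}.\qedhere
\]
\end{proof}

\section{The upper bound on the mixing time}\label{sec:upper}

\subsection{Recoloring one ball}

For $z\in[n]$, define
\[
r_z=\frac{1}{2\sqrt z}+\frac{1}{2\sqrt{n-z+1}},\qquad\text{so that}\qquad r_z=r_{n-z+1}.
\]

\begin{Lemma}\label{lem:recolor}
Let $C$ be a uniformly random $m$-subset of $[n]$, where $m\in\{k,n-k\}$. Put $q=m/n$ and $H_z=|C\cap[z]|$. Then for every $z\in[n]$,
\[
\TV{\mu_{H_z}-\mu_{H_{z-1}}}\le\frac{\sqrt v}{1-q}\,r_z.
\]
\end{Lemma}

\begin{proof}
Let $g$ be the indicator function of a set of integers, and let $J=\mathbf 1\{z\in C\}$, so that $\E J=q$. When $J=0$ we have $H_z=H_{z-1}$, and therefore $(1-J)g(H_z)=(1-J)g(H_{z-1})$. Taking expectations and rearranging,
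\[
(1-q)\big(\E g(H_z)-\E g(H_{z-1})\big)=\Cov\big(J,g(H_z)\big)-\Cov\big(J,g(H_{z-1})\big).
\]
By symmetry among the points of $[z]$, and among the points of $[n]\setminus[z-1]$, respectively,
\[
\E[J\mid H_z]=\frac{H_z}{z}\qquad\text{and}\qquad\E[J\mid H_{z-1}]=\frac{m-H_{z-1}}{n-z+1}.
\]
Substituting these conditional expectations for $J$ gives
\begin{equation}\label{eqn:cov}
(1-q)\big(\E g(H_z)-\E g(H_{z-1})\big)=\frac{\Cov\big(H_z,g(H_z)\big)}{z}+\frac{\Cov\big(H_{z-1},g(H_{z-1})\big)}{n-z+1}.
\end{equation}
An indicator has variance at most $1/4$, while $\Var H_z\le vz$ and $\Var H_{z-1}\le v(n-z+1)$ by Lemma~\ref{lem:hyp}. By the Cauchy--Schwarz inequality, the right side of~\eqref{eqn:cov} is at most $\sqrt v\,r_z$ in absolute value. Maximizing over $g$ proves the lemma.
\end{proof}

\subsection{Comparing one-step distributions}

\begin{Proposition}\label{prop:smooth}
If $x,y\in\calx$ and $n/4\le y\le3n/4$, then
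\[
\TV{P_1(x,\cdot)-P_1(y,\cdot)}\le\frac{4|x-y|}{\sqrt{vn}}.
\]
\end{Proposition}

\begin{proof}
The two summands in~\eqref{eqn:phi} are independent. So the total variation distance between $\Phi(z)$ and $\Phi(z-1)$ is at most the sum of the distances between corresponding summands. Apply Lemma~\ref{lem:recolor} to $A$ at the point $z$, with $q=1-p$, and to $B$ at the point $n-z+1$, with $q=p$:
\[
\TV{P_1(z,\cdot)-P_1(z-1,\cdot)}\le\sqrt v\Big(\frac1p+\frac1{1-p}\Big)r_z=\frac{r_z}{\sqrt v}.
\]
Now sum over $\min(x,y)<z\le\max(x,y)$. Since $1/(2\sqrt j)\le\sqrt j-\sqrt{j-1}$ for $j\ge1$, the sum telescopes:
\[
\sqrt v\,\TV{P_1(x,\cdot)-P_1(y,\cdot)}\le\big|\sqrt x-\sqrt y\big|+\big|\sqrt{n-x}-\sqrt{n-y}\big|\le\frac{|x-y|}{\sqrt y}+\frac{|x-y|}{\sqrt{n-y}}.
\]
Both $y$ and $n-y$ are at least $n/4$, which gives the claim.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bound in \eqref{eqn:bounds}]
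Run Coupling~\ref{coupling} with $X_0=x$ and $Y_0\sim\pi$. Then
\[
P_{t+1}(x,\cdot)-\pi=\E\big[P_1(X_t,\cdot)-P_1(Y_t,\cdot)\big].
\]
As $Y_t\sim\pi$, Chebyshev's inequality gives $\PP(|Y_t-n/2|>n/4)\le4/n$. Off this event Proposition~\ref{prop:smooth} applies. Together with Proposition~\ref{prop:contract}, it yields
\[
\TV{P_{t+1}(x,\cdot)-\pi}\le\frac{4\,\E|X_t-Y_t|}{\sqrt{vn}}+\frac4n
\le\frac{4\sqrt n\,\theta^{t+1}}{\theta\sqrt v}+\frac{2}{\theta\sqrt{vn}}+\frac4n.
\]
Because $v\le1/4$, the last term is no larger than the one before it. This proves the bound at every time $t+1\ge1$. At time $0$ the bound exceeds $1$, so there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau_n=\log n/(2|\log\theta|)$, so that $\sqrt n\,\theta^t=\theta^{t-\tau_n}$. By (c0), there is a constant $K=K(\lambda)$ such that $\theta\le1-\lambda$ and $4/(\theta\sqrt v)\le K$ for all large $n$. Choose $b>0$ with
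\[
8(1-\lambda)^{2b}<1-\epsilon\qquad\text{and}\qquad K(1-\lambda)^b\le\epsilon/2.
\]
For large $n$, Theorem~\ref{thm:bounds} gives $d^{(n)}(t)>\epsilon$ when $t\le\tau_n-b$, and $d^{(n)}(t)\le\epsilon/2+K/\sqrt n\le\epsilon$ when $t\ge\tau_n+b$. Therefore
\begin{equation}\label{eqn:tau}
\tau_n-b\le\tmix(\epsilon)\le\tau_n+b+1.
\end{equation}
The function $p\mapsto1/|\log(1-2p)|$ is differentiable at $\lambda$, so (c2) gives $|\tau_n-t_n|=O(|\Delta_n|\log n)=o(1)$. Since $s_n\to\infty$, we obtain~\eqref{eqn:main} for all large $n$, with $c(\epsilon)=b+2$. The statements about cutoff follow because $s_n=o(t_n)$.
\end{proof}

\begin{Remark}
Inequality~\eqref{eqn:tau} uses only (c0). Condition (c2) serves only to replace $\tau_n$ by $t_n$.
\end{Remark}

\section{Proof of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:hyp}]
The indicators $\mathbf 1\{i\in C\}$ have mean $q$, variance $q(1-q)$ and pairwise covariance $-q(1-q)/(N-1)$. Summing over $i\in S$ gives the mean $qs$ and the variance $q(1-q)s(N-s)/(N-1)$. This variance vanishes if $s\in\{0,N\}$. Otherwise $\max(s,N-s)\le N-1$, and the bound follows.
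\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
By~\eqref{eqn:phi} and Lemma~\ref{lem:hyp},
\[
\E\Phi(x)=(1-p)x+p(n-x)=\tfrac n2+\theta\big(x-\tfrac n2\big),\qquad
\Var\Phi(x)\le2v\min(x,n-x)\le(1-\theta^2)\tfrac n4.
\]
Hence $\E X_{t+1}-\frac n2=\theta(\E X_t-\frac n2)$. By the law of total variance, $\Var X_{t+1}\le\theta^2\Var X_t+(1-\theta^2)\frac n4$. Both claims follow by induction on $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBHKS} J.~S. Alameda, C.~Bang, Z.~Brennan, D.~P. Herzog, J.~Kritschgau and E.~Sprangel. Cutoff in the Bernoulli-Laplace model with $O(n)$ swaps. arXiv:2203.08647, 2022.

\bibitem{DS} P.~Diaconis and M.~Shahshahani. Time to reach stationarity in the Bernoulli-Laplace diffusion model. \emph{SIAM J. Math. Anal.} 18:208--218, 1987.

\bibitem{EN} A.~Eskenazis and E.~Nestoridi. Cutoff for the Bernoulli--Laplace urn model with $o(n)$ swaps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56:2621--2639, 2020.

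\bibitem{GHS} R.~Goenka, J.~Hermon and D.~Schmid. Cutoff for generalised Bernoulli--Laplace urn models. arXiv:2511.10630, 2025.

\bibitem{GP} R.~Goenka and K.-I. Prodromidis. Cutoff profile for the balanced generalized Bernoulli--Laplace model. arXiv:2610.28550, 2026.

\bibitem{GHHHSWW} T.~Griffin, B.~Hall, J.~Hebner, D.~Herzog, D.~Selyuzhitsky, K.~Wong and J.~Wright. Cutoff in the Bernoulli-Laplace model with unequal colors and urn sizes. arXiv:2308.08676, 2023.

\bibitem{LCM} S.~N. Lahiri, A.~Chatterjee and T.~Maiti. Normal approximation to the hypergeometric distribution in nonstandard cases and a sub-Gaussian Berry--Esseen theorem. \emph{J. Statist. Plann. Inference} 137:3570--3590, 2007.

\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition, with contributions by E.~L. Wilmer. American Mathematical Society, 2017.

\bibitem{MS} N.~Madras and D.~Sezer. Quantitative bounds for Markov chain convergence: Wasserstein and total variation distances. \emph{Bernoulli} 16:882--908, 2010.

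\bibitem{NW} E.~Nestoridi and G.~White. Shuffling large decks of cards and the Bernoulli--Laplace urn model. \emph{J. Theoret. Probab.} 32:417--446, 2019.

\bibitem{RR02} G.~O. Roberts and J.~S. Rosenthal. One-shot coupling for certain stochastic recursive sequences. \emph{Stochastic Process. Appl.} 99:195--208, 2002.

\bibitem{RR15} A.~R\"ollin and N.~Ross. Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} 21:851--880, 2015.

\bibitem{W} D.~B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.} 14:274--325, 2004.

\end{thebibliography}
\end{document}
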